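\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dia}{\mathrm{Dia}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\h}{\mathrm{h}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
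\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{Stable derivators with and without models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stable derivator records the homotopy categories of coherent diagrams that a stable $\infty$-category would provide. We study whether it has to come from one. It does if its base has cardinality at most $\aleph_1$, or if it is Hom-finite over a field, even when only finite posets are allowed as shapes. It also does if it is defined on all small categories and is well generated.

We then show that in general it does not: there is a strong stable derivator whose base, of cardinality $\aleph_3$, is not the homotopy category of any stable $\infty$-category. Counterexamples exist for every bound on the size of the shapes. They come from a cochain complex of k-invariants that is coherent locally but not globally.
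\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A decreasing filtration in a stable $\infty$-category $\sC$ is a functor $\bbZ\op\to\sC$. When $\sC$ has sequential limits, Ariotta \cite[Theorem 4.7]{Ari21} identifies the complete filtrations with \emph{coherent cochain complexes}. These are sequences
$$\cdots\to C^n\to C^{n+1}\to C^{n+2}\to\cdots$$
whose consecutive composites, and then all higher Toda brackets, are compatibly trivialized. Such trivializations cannot be expressed in the triangulated category $\h\sC$.

The classical remedy is to postulate homotopy categories of coherent diagrams as extra structure. Beilinson \cite{Bei87} adds one such category, that of filtered objects, and Keller \cite{Kel91} adds one for each cube. Grothendieck, Heller and Franke \cite{Gro90,Hel88,Fra96} add a category $\bbD(J)$ for every shape $J$ in a given class. The resulting structure is a \emph{stable derivator}, and its value $\bbD(e)$ on the point is its \emph{base}. For us stable derivators are always strong, so that the base is triangulated.

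Every stable $\infty$-category $\sC$ gives a stable derivator $J\mapsto\h\Fun(J,\sC)$, of which we call $\sC$ a \emph{model}. This paper is about the converse question: \emph{does every stable derivator have a model?} In other words, do the homotopy categories of coherent diagrams contain a whole homotopy theory? The answer turns out to depend on size. We begin with the positive part.

\begin{thmA}[see Theorems \ref{thm-existence} and \ref{thm-wellgen}]
Let $\bbD$ be a stable derivator.
\begin{enumerate}
\item Suppose that $\bbD$ is defined on finite posets, or on finite direct categories. If $\bbD(e)$ has cardinality at most $\aleph_1$, or if $\bbD$ is linear over a field and $\bbD(e)$ is essentially small and Hom-finite, then $\bbD$ has a model.
\item Suppose that $\bbD$ is defined on the categories of cardinality less than an uncountable regular cardinal $\kappa$. Then every triangulated subcategory of $\bbD(e)$ of cardinality less than $\kappa$ is the homotopy category of a stable $\infty$-category.
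\item Suppose that $\bbD$ is defined on all small categories. Then $\bbD$ has a presentable model if and only if $\bbD(e)$ is well generated.
\end{enumerate}
\end{thmA}

Some restriction on size is necessary, and the one in (2) is optimal for $\kappa\geq\aleph_3$.

\begin{thmB}[see Theorem \ref{thm-exotic}]
For every regular cardinal $\kappa\geq\aleph_3$ there is a stable derivator on the categories of cardinality less than $\kappa$ that has no model. Its base contains a triangulated subcategory of cardinality $\kappa$ which is not the homotopy category of any stable $\infty$-category. In particular, there is a stable derivator on finite direct categories whose base has cardinality $\aleph_3$ and admits no enhancement.
\end{thmB}

To prove Theorem A we build one large coherent diagram $X$, indexed by a poset $P$, that contains a solution to every finite extension problem in $\bbD$. The model is the category of finite posets over $P$, localized at the maps that preserve the colimit of $X$.

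Theorem B starts from the k-decompositions of \cite[\S 8]{Ari21}. An object with homology $M_0,M_1,M_2$ amounts to a coherent cochain complex
$$M_0\xrightarrow{\ a\ }M_1[2]\xrightarrow{\ b\ }M_2[4],$$
so it exists only if $ba=0$. We choose $\kappa$-indexed inverse systems for which $ba\neq0$, while over each initial segment of $\kappa$ the space of nullhomotopies of $ba$ is $2$-connected. Derivators form a $2$-category, and so cannot distinguish such a space from a point. The local solutions therefore glue to a derivator. Its base remembers both $a$ and $b$, which rules out an enhancement.

Two cases are left open: derivators on finite shapes whose base has cardinality $\aleph_2$, and derivators on all small categories which have small Hom-sets but are not well generated.

\subsection{Outline of the paper}
Section \ref{sec-prelim} collects the facts about derivators that we need. In Section \ref{sec-loc} we attach an $\infty$-category to a coherent diagram, and give a criterion for it to be a model. We meet the criterion in Section \ref{sec-existence}, and pass to well generated derivators in Section \ref{sec-wellgen}. In Section \ref{sec-kinv} we show how to read k-invariants off a triangulated category, and in Section \ref{sec-exotic} we prove Theorem B. Section \ref{sec-examples} lists some consequences.

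\subsection{Notational conventions}
\begin{enumerate}
\item We write $e$ for the terminal category, and $Z_j$ for the value of $Z\in\bbD(J)$ at $j\in J$. The Kan extensions along $J\to e$ are denoted $\colim_J$ and $\lim_J$.
\item We write $\h\sC$ for the homotopy category of an $\infty$-category $\sC$, and $\Ho_\sC$ for $J\mapsto\h\Fun(J,\sC)$. Mapping spaces are denoted $\Map$, and mapping spectra $\map$.
\item Triangulated subcategories are full and replete. The cardinality $|\sT|$ of such a category is the number of morphisms in a skeleton.
\item Gradings are homological.
\end{enumerate}

\subsection{Related works}
Triangulated categories without models were found by Muro, Schwede and Strickland \cite{MSS07} and by Rizzardo and Van den Bergh \cite{RV20}; see \cite{Zha26} for a recent example. Lagkas-Nikolos \cite{Lag18} constructs stable derivators that fail the strongness axiom, and hence have no model. We know of no earlier example satisfying all the axioms, and of no earlier general existence theorem for models when only finite shapes are available. Renaudin \cite{Ren09} embeds combinatorial model categories in derivators, which addresses uniqueness.

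The closest work to Theorem A is due to Arlin \cite{Arl20} and Kaledin \cite{Kal24}. They prove Brown-type representability theorems for derivator-like structures that are defined on infinite shapes and satisfy suitable gluing axioms. Part (2) of Theorem A is a stable variant of those results and may well be deducible from them; it is the input for part (3). The construction by cell attachments goes back to Brown. The role of cardinality for finite shapes parallels Adams' representability theorem \cite{Ada71} and its failure in derived categories \cite{CKN01}. The cofibrations of Section \ref{sec-loc} are Thomason's Dwyer maps \cite{Tho80}, and the formula of Construction \ref{constr-phi} is the one behind the universal properties in \cite{Hel88,Cis08}.

\subsection{Prerequisites}
We use the language of \cite{HTT,HA}, and the basic theory of derivators as presented in \cite{Gro13}.

\section{Definitions and preliminaries}\label{sec-prelim}

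In this section we fix our axioms and prove two elementary lemmas.

\begin{notat}
Throughout, $\Dia$ is one of the following $2$-categories: finite posets; finite direct categories (those whose nerve is a finite simplicial set); categories with fewer than $\kappa$ morphisms, for an uncountable regular $\kappa$; all small categories. We write $\Dia_f$ for the finite direct categories lying in $\Dia$.
\end{notat}

\begin{defi}
A \emph{stable derivator} on $\Dia$ is a $2$-functor $\bbD$ from $\Dia\op$ to locally small categories such that:
\begin{enumerate}
\item[(D1)] $\bbD$ takes disjoint unions in $\Dia$ to products;
\item[(D2)] a map in $\bbD(J)$ is invertible if it is so at every $j\in J$;
\item[(D3)] every restriction functor $u^*$ has a left adjoint $u_!$ and a right adjoint $u_*$;
\item[(D4)] the maps $\colim_{u/k}Z\to(u_!Z)_k$ and $(u_*Z)_k\to\lim_{k/u}Z$ are invertible;
\item[(D5)] $\bbD(J\times[1])\to\bbD(J)^{[1]}$ is full and essentially surjective;
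\item[(D6)] $\bbD(e)$ is pointed, and a square is Cartesian if and only if it is coCartesian.
\end{enumerate}
It is \emph{linear} over a field if all the categories $\bbD(J)$ and all the functors $u^*$ are. A \emph{model} for $\bbD$ is a stable $\infty$-category $\sC$ with an equivalence $\Ho_\sC\simeq\bbD$ over $\Dia$.
\end{defi}

\begin{rem}\label{rem-facts}
We use the following standard facts. Their proofs need no auxiliary shapes other than finite posets.
\begin{enumerate}
\item Each $\bbD(J)$ is triangulated, and the functors $u^*$, $u_!$, $u_*$ are exact. A morphism of stable derivators that preserves zero objects and coCartesian squares is exact on each $\bbD(J)$ \cite[4.16, 4.18, 4.19]{Gro13}.
\item If $u$ is fully faithful then $u^*u_!\cong\id$. Left Kan extension along an opfibration commutes with base change \cite[1.20, 1.24]{Gro13}.
\item A coCartesian square gives a Mayer--Vietoris triangle \cite[Theorem 6.1]{GPS14}. In particular, its underlying square in $\bbD(e)$ is a weak pushout.
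\end{enumerate}
\end{rem}

\begin{notat}
Given a triangulated subcategory $\sT\subseteq\bbD(e)$ and $J\in\Dia_f$, we write $\bbD_\sT(J)\subseteq\bbD(J)$ for the full subcategory of objects with all values in $\sT$.
\end{notat}

\begin{lemma}\label{lemma-generation}
The triangulated category $\bbD_\sT(J)$ is generated by the objects $j_!Y$, for $j\in J$ and $Y\in\sT$. Moreover, $\bbD_\sT$ is a stable derivator on $\Dia_f$.
\end{lemma}
\begin{proof}
By (D4) we have $(j_!Y)_{j'}\cong\bigoplus_{J(j,j')}Y$, which lies in $\sT$. Number the objects of $J$ so that no morphism goes from a later object to an earlier one. If $Z$ vanishes before $j$, then the cone of the counit $j_!Z_j\to Z$ vanishes before $j$ and at $j$. The first claim follows by induction. Since $u_!j_!\cong(uj)_!$, the subcategories $\bbD_\sT(J)$ are preserved by left Kan extensions, and dually by right ones. The axioms are then inherited from $\bbD$.
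\end{proof}

\begin{defi}
A nonempty finite poset is \emph{contractible} if its identity is joined to a constant map by a zigzag of pointwise comparable monotone maps.
\end{defi}

\begin{lemma}\label{lemma-cofinal}
Let $\pi\colon K\to L$ be a map of finite posets such that $\pi^{-1}(L_{\geq b})$ is contractible for all $b\in L$. Then $\colim_K\pi^*Z\to\colim_LZ$ is invertible for all $Z\in\bbD(L)$.
\end{lemma}
\begin{proof}
Passing to right adjoints and using (D2) and (D4), it suffices to show that the constant diagram functor $\bbD(e)\to\bbD(K')$ is fully faithful when $K'$ is contractible. It is faithful because $K'$ is nonempty. Let $\varphi$ be a map between constant diagrams. An inequality $g\leq g'$ between endomorphisms of $K'$ induces a transformation $g^*\to g'^*$ that is the identity on constant diagrams, so $g^*\varphi=g'^*\varphi$. Hence $\varphi$ equals its restriction along a constant map, and is constant.
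\end{proof}

\section{The $\infty$-category of a coherent diagram}\label{sec-loc}

Fix a stable derivator $\bbD$ and an essentially small triangulated subcategory $\sT\subseteq\bbD(e)$. The goal of this section is to turn a coherent diagram in $\sT$ into an $\infty$-category mapping to $\bbD_\sT$, and to recognize when this map is an equivalence.

\begin{defi}
Let $P$ be a poset, not necessarily in $\Dia$. A \emph{diagram} $X$ on $P$ is an object of the $2$-limit of the categories $\bbD_\sT(S)$, where $S$ runs over the finite subposets of $P$.
\end{defi}

It is enough to specify $X$ on a cofinal family of subposets. Every functor $u\colon K\to P$ with $K\in\Dia_f$ gives an object $u^*X\in\bbD_\sT(K)$, compatibly with restriction.

\begin{constr}\label{constr-phi}
Let $\sW$ be the category of finite posets $A$ equipped with a monotone map $u_A\colon A\to P$. Its morphisms are the monotone maps over $P$. Given $J\in\Dia_f$ and $Q\colon J\to\sW$, the Grothendieck construction $\int Q$ comes with an opfibration $p\colon\int Q\to J$ and a functor $u\colon\int Q\to P$. Set
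$$\Phi_J(Q)=p_!u^*X\in\bbD_\sT(J).$$
A map $Q\to Q'$ gives a functor $t\colon\int Q\to\int Q'$ over $J$ and $P$, and the counit of $t_!\dashv t^*$ makes $\Phi_J$ a functor. By Remark \ref{rem-facts}(2), the base change maps $\Phi_{J'}(Qv)\to v^*\Phi_J(Q)$ are invertible for all $v\colon J'\to J$. Being mates, they are compatible with composition. They are also compatible with natural transformations $v\to v'$, since the induced transformation between the two functors $\int Qv\to\int Q$ becomes an identity after composing with $u$. Thus $\Phi$ is a morphism of prederivators $\Fun(-,\sW)\to\bbD_\sT$. On the base it is given by
$$\Phi A=\colim_Au_A^*X.$$
\end{constr}

\begin{defi}
A map in $\sW$ is a \emph{weak equivalence} if $\Phi$ inverts it. It is a \emph{cofibration} if it is isomorphic to the inclusion of a downward closed subposet $A\subseteq B$ such that, for each $b\in B$, the set $\{a\in A\mid a\leq b\}$ is either empty or has a largest element $r(b)$.
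\end{defi}

Cofibrations are closed under composition, and each $\emptyset\to A$ is one.

\begin{lemma}\label{lemma-pushout}
The pushout of a cofibration $A\subseteq B$ along any map $g\colon A\to A'$ exists and is a cofibration. The morphism $\Phi$ sends the pushout square to a coCartesian square.
\end{lemma}
\begin{proof}
Put $U=B\smallsetminus A$ and $B'=A'\sqcup U$. Extend the orders of $A'$ and $U$ by declaring $a'\leq b$, for $a'\in A'$ and $b\in U$, when $r(b)$ is defined and $a'\leq gr(b)$. Then $B'$ is the pushout, and $A'\subseteq B'$ is a cofibration.

Let $K$ be the Grothendieck construction of the span $A'\leftarrow A\to B$. It is the union of $A'$, $B$, and a further copy $A_0$ of $A$ lying below both. We have to show that the map $\pi\colon K\to B'$ induces an isomorphism on colimits of $X$, and we apply Lemma \ref{lemma-cofinal}. If $b\in U$, then $\pi^{-1}(B'_{\geq b})$ has least element $b$. If $b\in A'$, we contract $\pi^{-1}(B'_{\geq b})$ in four steps:
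\begin{enumerate}
\item move its elements in $B$ down into $A\subseteq B$, using $r$;
\item move these down to their copies in $A_0$;
\item move the elements in $A_0$ up into $A'$, using $g$;
\item move everything down to $b$.
\end{enumerate}
Each step is a monotone map, defined on the image of the previous one and comparable with the inclusion.
\end{proof}

\begin{lemma}\label{lemma-factor}
Every map $f\colon A\to B$ in $\sW$ is a cofibration followed by a weak equivalence.
\end{lemma}
\begin{proof}
Let $M=A_0\sqcup A_1\sqcup A_2\sqcup B$, where the $A_i$ are copies of $A$. Add the relations $a_0\leq a'_1$ and $a_2\leq a'_1$ for $a\leq a'$, and $a_2\leq b$ for $f(a)\leq b$. Define $\pi\colon M\to B$ by $\pi(a_i)=f(a)$ and $\pi(b)=b$, and regard $M$ as a poset over $P$ through $\pi$. Then $A_0\subseteq M$ is a cofibration. The poset $\pi^{-1}(B_{\geq b})$ is contracted by moving $A_0$ up to $A_1$, then down to $A_2$, then up into $B$, and finally everything down to $b$. By Lemma \ref{lemma-cofinal}, $\pi$ is a weak equivalence.
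\end{proof}

\begin{notat}
We write $\sC$ for the $\infty$-categorical localization of $\sW$ at the weak equivalences.
\end{notat}

\begin{prop}\label{prop-descend}
The $\infty$-category $\sC$ has finite colimits, and $\Phi$ descends to a morphism $\Ho_\sC\to\bbD_\sT$ that preserves initial objects and coCartesian squares. The functor $\Phi\colon\h\sC\to\sT$ is conservative.
\end{prop}
\begin{proof}
By Lemma \ref{lemma-pushout}, a pushout of a trivial cofibration is a trivial cofibration. Together with Lemma \ref{lemma-factor}, this makes $\sW$ a category of cofibrant objects. For any such category the following hold, by \cite[Theorem 1]{Bro73} and the duals of \cite[7.5.6, 7.6.17]{Cis19}:
\begin{enumerate}
\item $\sC$ has finite colimits, and $\sW\to\sC$ preserves the initial object and pushouts along cofibrations;
\item for $J$ finite direct, $\Fun(J,\sC)$ is the localization of $\Fun(J,\sW)$ at the levelwise weak equivalences;
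\item every map in $\h\sC$ is a fraction $s^{-1}t$, with $s,t$ in $\sW$ and $s$ a weak equivalence.
\end{enumerate}
By (2) and (D2), $\Phi$ descends. By (1), (2) and Lemma \ref{lemma-factor}, every coCartesian square in $\sC$ is equivalent to a pushout along a cofibration, so it is preserved by Lemma \ref{lemma-pushout}. Clearly $\Phi\emptyset=0$. If $\Phi$ inverts $s^{-1}t$ then it inverts $t$, which is therefore a weak equivalence.
\end{proof}

\begin{defi}
A \emph{problem} for $X$ is a triple $(A,Y,f)$ with $A\in\sW$, $Y\in\sT$ and $f\colon\Phi A\to Y$. It is \emph{realized} if there are a map $g\colon A\to B$ in $\h\sC$ and an isomorphism $\Phi B\cong Y$ that identifies $\Phi g$ with $f$. The diagram $X$ is \emph{saturated} if all its problems are realized.
\end{defi}

\begin{thm}\label{thm-criterion}
If $X$ is saturated, then $\sC$ is a model for $\bbD_\sT$.
\end{thm}
\begin{proof}
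We first show that $\Phi\colon\h\sC\to\sT$ is an equivalence. The problems with $A=\emptyset$ show that it is essentially surjective.

Given $f\colon\Phi A\to\Phi B$, realize $(f,\id)\colon\Phi(A\sqcup B)\to\Phi B$ by a map $(g,s)\colon A\sqcup B\to B'$. Then $s$ is invertible by conservativity, and $\Phi(s^{-1}g)=f$. So $\Phi$ is full.

Let $f,g\colon A\to B$ satisfy $\Phi f=\Phi g$. Let $E$ be the pushout in $\sC$ of
$$B\xleftarrow{(f,g)}A\sqcup A\to A,$$
with structure map $c\colon B\to E$, so that $cf=cg$ in $\h\sC$. The image of this square is a weak pushout by Remark \ref{rem-facts}(3), so $\Phi c$ has a retraction. By fullness, the retraction is $\Phi r$ for some $r$. Then $rc$ is invertible by conservativity, and hence $f=g$.

Next we show that $\sC$ is stable. The initial object $\emptyset$ is a zero object of $\h\sC$. So for every $A\in\sC$ and every finite complex $K$, the set
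$$[K,\Map(A,\emptyset)]=\pi_0\Map(K\otimes A,\emptyset)$$
is a singleton. Thus $\Map(A,\emptyset)$ is contractible, and $\sC$ is pointed. As $\Phi$ commutes with suspension, $\Sigma$ is an autoequivalence of $\h\sC$. In particular every $A$ is a suspension, so $\Map(A,B)\to\Map(\Sigma A,\Sigma B)$ is a map of loop spaces. It is bijective on each group $\pi_n=[\Sigma^nA,B]$, and hence an equivalence. Therefore $\Sigma\colon\sC\to\sC$ is an equivalence, and $\sC$ is stable by \cite[1.4.2.27]{HA}.

Finally, let $J\in\Dia_f$. The functor $\Phi_J$ is exact by Remark \ref{rem-facts}(1). Since $\Phi$ preserves finite coproducts, the canonical map $j_!\Phi A\to\Phi_J(j_!A)$ is invertible at each object of $J$. Hence
$$\Hom(j_!A,Z)\cong\Hom(A,Z_j)\cong\Hom(\Phi A,\Phi Z_j)\cong\Hom(\Phi_Jj_!A,\Phi_JZ).$$
Lemma \ref{lemma-generation}, applied to both $\Ho_\sC$ and $\bbD_\sT$, now shows that $\Phi_J$ is fully faithful and essentially surjective.
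\end{proof}

\section{The existence of models}\label{sec-existence}

In this section we construct saturated diagrams by realizing problems one after the other. Fix a diagram $X$ on $P$ and a problem $(A,Y,f)$, and write $u=u_A$.

\begin{constr}\label{constr-cell}
For a subposet $S\subseteq P$ containing $u(A)$, put
$$S^+=S\sqcup A'\sqcup\{\infty\},$$
where $A'$ is a copy of $A$. The new relations are $a'\leq\infty$ for all $a\in A$, and $a'\leq s$ for $u(a)\leq s$. Let $i\colon S\sqcup A'\to S^+$ and $j\colon e\to S^+$ be the inclusions of the complement of $\infty$ and of $\infty$. Let $\rho\colon S\sqcup A'\to S$ be the retraction $a'\mapsto u(a)$.

When $S$ is finite, put $Z_S=i_!\rho^*X_S$. By (D4) we have $(Z_S)_\infty\cong\Phi A$, and $j_!$ is extension by zero. A \emph{solution over $S$} is an object $X'\in\bbD(S^+)$ with isomorphisms $\rho^*X_S\cong i^*X'$ and $Y\cong X'_\infty$, such that the adjoint map $Z_S\to X'$ is $f$ at $\infty$. Solutions form a groupoid $G_S$. For $S_1\subseteq S$, the object $Z_S$ restricts to $Z_{S_1}$, so there is a restriction functor $G_S\to G_{S_1}$.
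\end{constr}

\begin{lemma}\label{lemma-solutions}
Each $G_S$ is nonempty and connected. Its automorphism groups are quotients $H/H_S$ of $H=\Hom(\Phi A[1],Y)$, and the restriction functors induce the projections $H/H_S\to H/H_{S_1}$.
\end{lemma}
\begin{proof}
Let $\epsilon\colon j_!\Phi A\to Z_S$ be the counit, and choose a triangle
\begin{equation}\label{eq-triangle}
j_!\Phi A\xrightarrow{(\epsilon,\,-j_!f)}Z_S\oplus j_!Y\to X'\to j_!\Phi A[1]
\end{equation}
in $\bbD(S^+)$. Applying $i^*$ and $j^*$ shows that $X'$ is a solution. If $X''$ is any solution, applying $\Hom(-,X'')$ to \eqref{eq-triangle} gives an exact sequence
$$H\xrightarrow{\ \delta\ }\Hom(X',X'')\to\End(\rho^*X_S)\oplus\End(Y)\to\Hom(\Phi A,Y).$$
The last map sends $(\id,\id)$ to $f-f=0$. The preimages of $(\id,\id)$ are invertible by (D2), and they are exactly the maps $X'\to X''$ in $G_S$. So $G_S$ is connected, and the automorphisms of $X'$ are the maps $\id+\delta(h)$. Put $H_S=\ker\delta$. The last claim holds because \eqref{eq-triangle} restricts to a triangle of the same form over $S_1^+$.
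\end{proof}

\begin{lemma}\label{lemma-realizes}
An object of the $2$-limit of the groupoids $G_S$ gives a diagram $X'$ on $P^+$ that extends $X$ and realizes $(A,Y,f)$.
\end{lemma}
\begin{proof}
The posets $S^+$ are cofinal among the finite subposets of $P^+$, so we obtain a diagram $X'$ extending $X$. Map $A\times[1]$ to $P^+$ by $(a,0)\mapsto a'$ and $(a,1)\mapsto u(a)$, and consider the zigzag
$$A\to A\times[1]\leftarrow A'\to A'\sqcup\{\infty\}$$
of posets over $P^+$. The restriction of $X'$ to $A\times[1]$ is the pullback of $u^*X$ along the projection to $A$. By Lemma \ref{lemma-cofinal} this projection induces an isomorphism on colimits, and the first two arrows are sections of it. So both induce the identity of $\Phi A$. The third arrow induces the map $\Phi A\cong(Z_S)_\infty\to X'_\infty\cong Y$, which is $f$.
\end{proof}

\begin{lemma}\label{lemma-limit}
The $2$-limit of the groupoids $G_S$ is nonempty if $P$ is countable, or if $\bbD$ is linear over a field and $\sT$ is Hom-finite.
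\end{lemma}
\begin{proof}
In the first case choose a cofinal sequence $S_0\subseteq S_1\subseteq\cdots$ and an object in each $G_{S_n}$. By connectedness each object restricts to one isomorphic to its predecessor, and any choice of isomorphisms defines an object of the $2$-limit.

In the second case the $H_S$ are subspaces of the finite-dimensional space $H$. Choose $S_1$ with $H_{S_1}$ minimal. Then $G_S\to G_{S_1}$ is an equivalence for all $S\supseteq S_1$, so the $2$-limit is equivalent to $G_{S_1}$.
\end{proof}

\begin{thm}\label{thm-existence}
Let $\bbD$ be a stable derivator on $\Dia$, and let $\sT\subseteq\bbD(e)$ be an essentially small triangulated subcategory. Then $\bbD_\sT$ has a model in each of the following cases:
\begin{enumerate}
\item[(a)] $|\sT|\leq\aleph_1$;
\item[(b)] $\bbD$ is linear over a field and $\sT$ is Hom-finite;
\item[(c)] $\Dia$ contains all categories of cardinality at most $|\sT|+\aleph_0$.
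\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm-criterion}, it is enough to construct a saturated diagram. Note that a realized problem remains realized when the diagram is extended.

In case (a) let $\lambda=\aleph_1$, and in case (b) let $\lambda\geq|\sT|$ be any uncountable regular cardinal. We build a chain of diagrams $(P_\alpha,X_\alpha)_{\alpha<\lambda}$ with $|P_\alpha|<\lambda$. Start with $P_0=\emptyset$, and take unions at limit ordinals. At a successor ordinal realize one problem, using Lemmas \ref{lemma-realizes} and \ref{lemma-limit}. Each stage has at most $\lambda$ problems up to isomorphism, so by the usual bookkeeping we can arrange that every problem of every stage is treated. A problem for the union involves finitely many elements, and so is a problem for some stage. Hence the union is saturated.

In case (c) we build posets $P_0=\emptyset\subseteq P_1\subseteq\cdots$ of cardinality at most $|\sT|+\aleph_0$, and objects $X_n\in\bbD(P_n)$ with isomorphisms $X_{n+1}|_{P_n}\cong X_n$. To obtain $P_{n+1}$, adjoin to $P_n$ a copy of $A'\sqcup\{\infty\}$ for every problem of $X_n$, up to isomorphism. Let $j$ now be the inclusion of the discrete set of all new points $\infty$. Using (D1) to assemble the maps $f$, define $X_{n+1}$ by the triangle \eqref{eq-triangle} with $S=P_n$. The proof of Lemma \ref{lemma-realizes} shows that $X_{n+1}$ realizes all problems of $X_n$. So the $X_n$ define a saturated diagram on $P=\bigcup_nP_n$.
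\end{proof}

\begin{rem}\label{rem-global}
In case (c), the saturated diagram comes from an object $X\in\bbD(P)$. Indeed, let $j_n\colon P_n\to P$ be the inclusions, and let $X$ be the Milnor colimit of the sequence $(j_n)_!X_n$. The restriction of this sequence to $P_m$ is constant at $X_m$ from the $m$-th term on. So $X|_{P_m}\cong X_m$, compatibly in $m$.
\end{rem}

\section{Well generated derivators}\label{sec-wellgen}

We now take $\Dia$ to consist of all small categories, and extend the model of the previous section to the whole of $\bbD$.

\begin{rem}\label{rem-wellgen}
Suppose that $\bbD(e)$ is well generated. By \cite{Nee01,Kra01}, for a suitable regular cardinal $\lambda$ the $\lambda$-compact objects form an essentially small triangulated subcategory $\sT$, closed under $\lambda$-small coproducts, with the following properties:
\begin{enumerate}
\item[(G1)] an object receiving no nonzero map from $\sT$ is zero;
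\item[(G2)] every map from an object of $\sT$ to a coproduct $\bigoplus_iZ_i$ factors through a coproduct of fewer than $\lambda$ maps $A_i\to Z_i$, with $A_i\in\sT$.
\end{enumerate}
\end{rem}

\begin{thm}\label{thm-wellgen}
A stable derivator $\bbD$ on all small categories has a presentable model if and only if $\bbD(e)$ is well generated.
\end{thm}
\begin{proof}
Let $\sC$ be a small stable $\infty$-category with $\lambda$-small coproducts. Then $\h\sC\subseteq\h\Ind_\lambda(\sC)$ satisfies (G1) and (G2), since its objects are $\lambda$-compact and every coproduct is a $\lambda$-filtered colimit of coproducts as in (G2). This gives the well known ``only if'' direction.

Conversely, let $\sT$ be as in Remark \ref{rem-wellgen}, and let $X\in\bbD(P)$ be as in Remark \ref{rem-global}. We obtain $\sW$, which we may take to be small, and $\sC$ with $\Phi\colon\h\sC\simeq\sT$. As $\sC$ is stable and $\h\sC$ has $\lambda$-small coproducts, so does $\sC$. Put $\sE=\Ind_\lambda(\sC)$.

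We first extend $\Phi$ to $\sE$. Construction \ref{constr-phi} now makes sense for all small $J$, and gives an object $\Phi_\sW(\id)\in\bbD(\sW)$. By \cite[Corollaire 3.26]{Cis08}, evaluation at the Yoneda diagram $y$ identifies $\bbD(\sW)$ with the category of cocontinuous morphisms to $\bbD$ from the derivator of presheaves of spaces on $\sW$. So there is such a morphism $F$ with $Fy\cong\Phi$.

The maps inverted by a cocontinuous morphism form a strongly saturated class. Hence the morphism descends, cocontinuously, to the Bousfield localization at any set of maps that it inverts. We apply this twice. By Lemma \ref{lemma-pushout}, $F$ inverts the weak equivalences of $\sW$, the map $\emptyset\to y(\emptyset)$, and the maps $y(B)\sqcup_{y(A)}y(A')\to y(B')$ associated with pushouts along cofibrations. By the universal property of $\sC$ \cite[\S 7.5]{Cis19}, the local objects for these maps are the left exact presheaves on $\sC$, which form $\Ind(\sC)$. Next, $F$ inverts the maps $\bigoplus_iy(A_i)\to y(\bigoplus_iA_i)$ for $\lambda$-small families in $\sC$, and the local objects for these form $\sE$. We obtain a cocontinuous morphism $F\colon\Ho_\sE\to\bbD$ extending $\Phi$.

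Call $Z\in\sE$ \emph{good} if $\Hom(A,Z)\to\Hom(FA,FZ)$ is bijective for all $A\in\sC$. The good objects form a triangulated subcategory containing $\sC$. We claim that a coproduct $\bigoplus_iZ_i$ of good objects is good. Surjectivity follows from (G2) in $\bbD(e)$, by lifting each factor separately. For injectivity, let $\varphi\colon A\to\bigoplus_iZ_i$ satisfy $F\varphi=0$. By (G2) in $\h\sE$, it factors as
$$A\xrightarrow{\ \psi\ }\bigoplus A_i\xrightarrow{\ \oplus g_i\ }\bigoplus Z_i,$$
with $\bigoplus A_i$ in $\sC$. The fibers $K_i$ of the $g_i$ are good, and $F\psi$ lifts to $\bigoplus FK_i$. By surjectivity this lift comes from a map $A\to\bigoplus K_i$, which lifts $\psi$ because $F$ is faithful on $\h\sC$. So $\varphi=0$. Since $\sC$ generates $\sE$ under colimits, every object is good.

Let $J$ be a small category. By adjunction, $F_J$ is bijective on maps out of the objects $j_!A$ with $A\in\sC$. These generate $\Fun(J,\sE)$ under colimits, and $F_J$ is exact and preserves coproducts, so $F_J$ is fully faithful. By Brown representability it has a right adjoint. The cone of the counit receives no nonzero map from any $j_!FA$, so it vanishes by (G1) and (D2). Thus $F_J$ is an equivalence.
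\end{proof}

\begin{rem}
By \cite{Ren09}, the presentable model is unique up to equivalence.
\end{rem}

\section{k-invariants in a triangulated category}\label{sec-kinv}

To obstruct enhancements, we need k-invariants that are defined by the triangulated structure alone. We construct them in this section, for flat homology objects.

\begin{notat}
Let $I$ be a poset. Let $\sA$ be the Abelian category of functors from $I\op$ to $\bbQ$-vector spaces, and let $\sD=\Fun(I\op,\mathrm{D}(\bbQ))$ be its derived $\infty$-category. Write $P_i\in\sA$ for the projective object with $\Hom(P_i,M)=M(i)$. Let $\sP\subseteq\sA$ be the full subcategory of finite sums of these.

An object $N\in\sD$ has k-invariants $k_d(N)\in\Ext^2(H_dN,H_{d+1}N)$. They are the differentials of its k-decomposition \cite[\S 8]{Ari21}, so
\begin{equation}\label{eq-dd}
k_{d+1}(N)\,k_d(N)=0.
\end{equation}
\end{notat}

\begin{defi}
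A \emph{marking} of a triangulated category is a fully faithful additive functor from $\sP$, which we omit from the notation, together with an object $F$, such that for all $Q,Q'\in\sP$
$$\Hom(Q,Q'[n])=0\ \ (n\neq0),\qquad\Hom(F,Q[n])=0\ \ (n\in\bbZ),\qquad\Hom(F[1],F)=0.$$
We write $H_d\in\sA$ for the functor $Q\mapsto\Hom(Q[d],F)$.
\end{defi}

\begin{constr}\label{constr-eps}
Suppose that $H_d$ is flat. By Lazard's theorem for functors \cite{OR70}, we can fix a presentation $H_d=\colim_jQ_j$ over a directed poset, with $Q_j\in\sP$. Then
$$\Ext^2(H_d,H_{d+1})\cong{\lim_j}^2\,H_{d+1}(Q_j).$$
The presentation gives compatible maps $f_j\colon Q_j[d]\to F$. Choose triangles
$$Q_j[d]\xrightarrow{\ f_j\ }F\xrightarrow{\ i_j\ }Z_j\xrightarrow{\ q_j\ }Q_j[d+1].$$
For $j\leq j'$, choose a map $w_{jj'}\colon Z_j\to Z_{j'}$ that completes $Q_j\to Q_{j'}$ and $\id_F$ to a morphism of triangles. Call such a map a \emph{fill-in}. By Lemma \ref{lemma-torsor} below, there are unique elements $c_{jj'j''}\in H_{d+1}(Q_j)$ with
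$$w_{j'j''}w_{jj'}-w_{jj''}=i_{j''}\,c_{jj'j''}\,q_j.$$
By associativity of composition, they form a $2$-cocycle. Changing the fill-ins changes it by a coboundary, and any two choices of triangles are related by isomorphisms that are the identity on $Q_j[d]$ and $F$. We obtain a class
$$\varepsilon_d\in\Ext^2(H_d,H_{d+1}).$$
It is preserved by every exact functor that respects the markings and induces isomorphisms on $H_d$ and $H_{d+1}$.
\end{constr}

\begin{lemma}\label{lemma-torsor}
The fill-ins $Z_j\to Z_{j'}$ form a torsor under $H_{d+1}(Q_j)$, where $m$ acts by adding $i_{j'}mq_j$.
\end{lemma}
\begin{proof}
Adding $i_{j'}mq_j$ to a fill-in gives a fill-in. The difference $w$ of two fill-ins satisfies $wi_j=0$ and $q_{j'}w=0$. So $w=w'q_j$ for some $w'$, and $q_{j'}w'$ factors through $F[1]$. As $\Hom(F[1],Q_{j'}[d+1])=0$, we get $q_{j'}w'=0$, and so $w'=i_{j'}m$ for some $m$.

Suppose that $i_{j'}mq_j=0$. Then $i_{j'}m$ factors through a map $F[1]\to Z_{j'}$, and the axioms of a marking force such a map to vanish. So $m$ factors through a map $Q_j[d+1]\to Q_{j'}[d]$, which also vanishes.
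\end{proof}

\begin{prop}\label{prop-eps}
Let $\sE$ be a stable $\infty$-category with a marking of $\h\sE$. Then the spectra $\map(P_i,F)$ form an object $N\in\sD$ with $H_dN=H_d$. If $H_d$ is flat, then $\varepsilon_d=\pm k_d(N)$.
\end{prop}
\begin{proof}
The mapping spaces between objects of $\sP$ in $\sE$ are discrete, so the marking lifts to a functor $\sP\to\sE$. The spectra $\map(P_i,F)$ are rational. They therefore define $N\in\sD$, with $\map(Q,N)\simeq\map(Q,F)$ naturally in $Q\in\sP$.

Let $L_j$ be the fundamental groupoid of the component of $f_j$ in $\Map(Q_j[d],F)$. It is the fiber over $f_j$ of
$$\Map(Q_j[d],\tau_{[d,d+1]}N)\to\Hom(Q_j,H_d),$$
that is, the space of nullhomotopies of $k_d(N)f_j\colon Q_j\to H_{d+1}[2]$. Hence the class of $k_d(N)$ in $\lim^2H_{d+1}(Q_j)$ is the obstruction to the existence of a point in $\lim_jL_j$. A cocycle for it is obtained as follows. Choose points $\tilde f_j\in L_j$, and paths $h_{jj'}$ from $\tilde f_j$ to the restriction of $\tilde f_{j'}$. For $j\leq j'\leq j''$, take the loop formed by $h_{jj'}$, $h_{j'j''}$ and the inverse of $h_{jj''}$.

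Now let $Z_j$ be the cofiber of $\tilde f_j$. Each path $h_{jj'}$ induces a fill-in $w_{jj'}$, and concatenation of paths corresponds to composition of fill-ins. Changing a path by a loop $m\in H_{d+1}(Q_j)$ changes the fill-in by $\pm i_{j'}mq_j$, with a sign depending only on conventions. So the two cocycles agree up to sign.
\end{proof}

\section{A stable derivator without a model}\label{sec-exotic}

In this section we prove Theorem B. Fix a regular cardinal $\kappa\geq\aleph_3$. Let $I$ be the ordered set $\kappa$, and let $\Dia$ consist of the categories with fewer than $\kappa$ morphisms. We begin with the pair of k-invariants.

\begin{constr}\label{constr-ab}
Let $M_0=\colim_kP_k\in\sA$ be the constant functor with value $\bbQ$. By Mitchell's theorem \cite{Mit73}, its projective dimension is $n+1$ if $\kappa=\aleph_n$ with $n$ finite, and is infinite otherwise. In either case it is at least $4$. Choose a resolution $B_\bullet\to M_0$ by sums of at most $\kappa$ objects $P_i$, and cut it into exact sequences
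$$0\to M_1\to B_1\to B_0\to M_0\to0,\qquad 0\to M_2\to B_3\to B_2\to M_1\to0.$$
Let $a\in\Ext^2(M_0,M_1)$ and $b\in\Ext^2(M_1,M_2)$ be their classes. If $ba$ were zero, then $M_2$ would be a summand of $B_3$, and $M_0$ would have projective dimension at most $3$. So
\begin{equation}\label{eq-ba}
ba\neq0.
\end{equation}
The object $M_0$ is flat, and hence so is its syzygy $M_1$. Put
$$M_{01}=\fib\big(a\colon M_0\to M_1[2]\big),\qquad M_{12}=\fib\big(b\colon M_1[1]\to M_2[3]\big).$$
Up to sign, $k_0(M_{01})=a$ and $k_1(M_{12})=b$.
\end{constr}

By \eqref{eq-dd} and \eqref{eq-ba}, no object of $\sD$ has both k-invariants. Such objects do exist if $M_0$ is replaced by some $P_k$, and they are almost unique.

\begin{constr}\label{constr-local}
Let $\sI$ be the $\infty$-category of pairs $(k,\tilde a)$, where $k\in I$ and $\tilde a\colon P_k\to M_{12}[1]$ is a lift of the composite $P_k\to M_0\to M_1[2]$. Formally,
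$$\sI=I\times_{\sD_{/M_1[2]}}\sD_{/M_{12}[1]},$$
and $\sI\to I$ is a right fibration. Define $N\colon\sI\to\sD$ by $N(k,\tilde a)=\fib(\tilde a)$. This object has homology $P_k$, $M_1$, $M_2$ in degrees $0$, $1$, $2$. It comes with natural maps
\begin{equation}\label{eq-maps}
M_{12}\to N(k,\tilde a)\to M_{01}.
\end{equation}
The first is the identity on $H_1$ and $H_2$. The second is the identity on $H_1$, and the canonical map $P_k\to M_0$ on $H_0$.
\end{constr}

\begin{lemma}\label{lemma-h2}
The projection $\sI\to I$ induces an equivalence on homotopy $(2,1)$-categories.
\end{lemma}
\begin{proof}
There is a fiber sequence $M_{12}[1]\to M_1[2]\to M_2[4]$. Since $P_k$ is projective, the fiber of $\sI$ over $k$ is nonempty and equivalent to $\Map(P_k,M_2[3])\simeq K(M_2(k),3)$. For $k\leq k'$, the space of maps from $(k,\tilde a)$ to $(k',\tilde a')$ is a space of paths in this fiber, so it is simply connected. For $k>k'$ it is empty.
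\end{proof}

\begin{constr}\label{constr-glue}
For $N\in\sD$, let $\sC(N)$ be the comma $\infty$-category of triples
$$\big(Y\in\sD,\ \ W\in\mathrm{D}(\bbQ)\op,\ \ Y\to N^W\big),$$
where $N^W$ is the cotensor. The functor $W\mapsto N^W$ preserves limits. Hence limits and colimits in $\sC(N)$ are computed in $\sD\times\mathrm{D}(\bbQ)\op$, and $\sC(N)$ is stable, complete and cocomplete. By postcomposition it is covariantly functorial in $N$, through functors that preserve all limits and colimits.

The objects $(Q,0,0)$ for $Q\in\sP$, together with $F=(0,\bbQ,0)[1]$, give a marking of $\h\sC(N)$ that is natural in $N$. Indeed, the mapping spectra between the former are those of $\sD$, and
$$\map(Q,F)\simeq\map_\sD(Q,N),\qquad\map(F,Q)\simeq0,\qquad\map(F,F)\simeq\bbQ.$$
In particular, the object that Proposition \ref{prop-eps} attaches to $\sC(N)$ is $N$.
\end{constr}

\begin{constr}\label{constr-derivator}
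Consider the functor $(k,\tilde a)\mapsto\Ho_{\sC(N(k,\tilde a))}$ from $\sI$ to the $(2,1)$-category of derivators on $\Dia$. By Lemma \ref{lemma-h2}, it factors through a pseudofunctor $k\mapsto\bbD_k$ on $I$. The same holds for the markings, and for the natural transformations induced by \eqref{eq-maps}. Define
$$\bbD(J)=\colim_{k\in I}\bbD_k(J),$$
where the colimit is the filtered $2$-colimit of categories.
\end{constr}

\begin{lemma}
The prederivator $\bbD$ is a stable derivator on $\Dia$, and the morphisms $\bbD_k\to\bbD$ are exact.
\end{lemma}
\begin{proof}
The transition morphisms commute with left and right Kan extensions. So the adjunctions of (D3), and the isomorphisms of (D4), pass to the colimit and are preserved by each $\bbD_k\to\bbD$. Axiom (D1) holds because $\kappa$-filtered colimits commute with $\kappa$-small products. Each of (D2), (D5) and (D6) has hypotheses involving fewer than $\kappa$ objects, morphisms and equations. These hypotheses already hold in some $\bbD_k$, where the axiom is satisfied.
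\end{proof}

\begin{thm}\label{thm-exotic}
The base of $\bbD$ contains a triangulated subcategory $\sT$ of cardinality $\kappa$ that is not equivalent, as a triangulated category, to the homotopy category of a stable $\infty$-category. Consequently, neither $\bbD$ nor $\bbD_\sT$ has a model.
\end{thm}
\begin{proof}
Morphism sets in $\bbD(e)$ are filtered colimits of those in the $\bbD_k(e)$. So the markings induce a marking of $\bbD(e)$, with
$$H_0=\colim_kP_k=M_0,\qquad H_1=M_1,\qquad H_2=M_2,$$
and $H_d=0$ for all other $d$. Let $\sT$ be the triangulated subcategory generated by $\sP$ and $F$. There are $\kappa$ generators, and at most $\kappa$ graded morphisms between any two of them. So $|\sT|=\kappa$.

The maps \eqref{eq-maps} give exact functors
$$\h\sC(M_{12})\to\bbD(e)\to\h\sC(M_{01})$$
that respect the markings. The first is the identity on $H_1$ and $H_2$, and the second is the identity on $H_0$ and $H_1$. Fix presentations of the flat objects $M_0$ and $M_1$ as in Construction \ref{constr-eps}. By Proposition \ref{prop-eps}, applied to the outer two categories, the invariants of $\bbD(e)$ are
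$$\varepsilon_0=\pm a,\qquad\varepsilon_1=\pm b.$$
These are also the invariants of $\sT$.

Suppose that $\sT\simeq\h\sE$ for a stable $\infty$-category $\sE$. Then Proposition \ref{prop-eps} gives an object $N\in\sD$ with homology $M_0,M_1,M_2$, and with $k_0(N)=\pm a$ and $k_1(N)=\pm b$. By \eqref{eq-dd} we get $ba=0$, contradicting \eqref{eq-ba}. Finally, a model for $\bbD$ or for $\bbD_\sT$ would contain such an $\sE$ as a full subcategory.
\end{proof}

\begin{rem}
For $\kappa=\aleph_3$, the derivator $\bbD_\sT$ gives the last claim of Theorem B. If $\kappa$ is inaccessible, then $\bbD$ is defined on all the small categories of the universe $V_\kappa$. Its morphism sets, however, are not all small in that universe.
\end{rem}

\section{Examples}\label{sec-examples}

Theorem A transports statements about stable $\infty$-categories to derivators, and Theorem B separates notions of enhancement. We close with a few instances of each.

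\begin{ex}[Morita theory]
Let $\bbD$ be a stable derivator on all small categories whose base has a compact generator. By Theorem \ref{thm-wellgen} and \cite[7.1.2.1]{HA}, it is the derivator of modules over an $\mathbb{E}_1$-ring.
\end{ex}

\begin{ex}[Rigidity]
Let $\bbD$ be a stable derivator on all small categories whose base is equivalent, as a triangulated category, to the stable homotopy category. By Theorem \ref{thm-wellgen} and Schwede's rigidity theorem \cite{Sch07}, it is the derivator of spectra.
\end{ex}

\begin{ex}[Categories without models]
By Theorem \ref{thm-existence}(a), a countable triangulated category is the base of a stable derivator on finite posets if and only if it is the homotopy category of a stable $\infty$-category. So any obstruction to a topological model is also an obstruction to a derivator. This applies to the category of finitely generated free $\bbZ/4$-modules of \cite{MSS07}.
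\end{ex}

\begin{ex}[Filtered enhancements]
Each $\bbD_k(e)$ in Construction \ref{constr-derivator} has a filtered enhancement in the sense of \cite{Bei87}, given by the bounded filtered objects \cite{Mod19}. This structure is natural in $k$, and Beilinson's axioms pass to filtered colimits. So $\bbD(e)$ has a filtered enhancement, and by \cite[Proposition 4.4]{Lor20} so does $\sT$. By Theorem \ref{thm-exotic}, a filtered enhancement therefore does not imply an enhancement by a stable $\infty$-category.
\end{ex}

\end{document}
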